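# Bounded Arithmetic Lookback: Linear-Time Verification of Data-Aware Dynamic Systems with Tight Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Felli, Montali and Winkler showed that linear-time verification of data-aware dynamic systems with arithmetic is decidable given a finite summary. They gave four criteria that provide such a summary, and left the complexity open. We strengthen this result in three ways. First, we introduce *bounded arithmetic lookback*, a decidable criterion that strictly contains all four criteria and their modular combinations. It allows order constraints and general linear arithmetic on the same variables in the same loop. Second, we show that verification under this criterion is EXPSPACE-complete over the rationals and reals, and 2EXPSPACE-complete over the integers, on both finite and infinite runs. The lower bounds already hold for reachability in feedback-free systems. Third, we prove that the criterion is maximal: every subgraph-closed condition on computation graphs that admits any further system makes reachability undecidable.

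## 1 Introduction

Processes that manipulate numbers have infinitely many states, and two counters suffice to make their verification undecidable. Felli, Montali and Winkler (2022), cited below as FMW, study this problem for *data-aware dynamic systems with arithmetic* (DDSAs). Their main theorem decides whether an LTL$_f$ property has a witness, provided that a *finite summary* of the system is at hand.

Having a finite summary is undecidable, so the theorem is applied through sufficient criteria. Two of them restrict the guards, to *monotonicity* or *gap-order* constraints. The other two, *feedback freedom* and *bounded lookback*, restrict the dependencies between values. The two kinds can be combined only in subsystems that run one after the other or use disjoint variables. This excludes simple processes such as the following.

**Example 1.1.** An auction house runs one auction after another. Its variables are the current offer $o$, a fee $f$, a credit limit $\mathit{lim}$ and an invoice $s$, all initially $0$. The state *idle* is initial and final.

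| action | transition | guard |
|---|---|---|
| start | idle → open | $o^w=0\wedge s^w=0\wedge f^w>0\wedge \mathit{lim}^w>0$ |
| bid | open → open | $o^w-o^r\ge 1\wedge o^w+f^r\le \mathit{lim}^r$ |
| close | open → idle | $o^r>0\wedge s^w=o^r+f^r$ |

We wish to verify that $\Diamond(s>\mathit{lim})$ has no witness. The guards contain sums, and the offers form arbitrarily long dependency chains, so none of the four criteria applies. Decomposition does not help, because the control graph is strongly connected and the guards link all variables.

We make the following contributions.

(1) We define *bounded arithmetic lookback*, which bounds only the number of properly arithmetic links in a dependency chain. It covers Ex. 1.1 and all criteria and decompositions of FMW (Thm. 3.3). It is decidable in PSPACE without a bound being given (Thm. 3.4), and it yields a finite summary (Cor. 4.9).

(2) We determine the complexity of verification under this criterion, on finite and infinite runs (Thms. 4.10, 5.1 and 6.1):

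| number of variables | over $\mathbb Q$ or $\mathbb R$ | over $\mathbb Z$ |
|---|---|---|
| part of the input | EXPSPACE-complete | 2EXPSPACE-complete |
| fixed and sufficiently large | PSPACE-complete | EXPSPACE-complete |

Both rows also give the exact complexity under bounded lookback, and the first gives it under feedback freedom.

(3) We show that no subgraph-closed condition on computation graphs gives a decidable class with any additional system (Thm. 7.1).

**Related Work.** Linear-time verification is decidable for monotonicity constraints (Demri and D'Souza 2007) and, in its existential form, for gap-order constraints (Bozzelli and Pinchinat 2014). Feedback freedom is due to Damaggio, Deutsch and Vianu (2012). Their procedure is hyperexponential, but also handles a read-only database, which we do not. Bounded lookback was later carried over to other theories, for satisfiability (Geatti et al. 2023) and for verification and monitoring (Gianola, Montali and Winkler 2024, 2026). The closest earlier mixture of the two kinds of restriction is the quasi-MC fragment of Geatti et al., which allows other atoms beside monotonicity constraints if they are not iterated. We know of no earlier matching bounds for feedback freedom or bounded lookback with arithmetic.

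Our proofs adapt several known ideas. Lem. 3.6 extends to marked graphs, with a weaker bound, the estimate of treedepth by pathwidth and the logarithm of the longest path (Czerwiński, Nadara and Pilipczuk 2019; Hatzel et al. 2023). Its use of blocks resembles the 2-treedepth of Huynh et al. (2022). Def. 4.1 combines the graded equivalences of Ferrante and Rackoff (1979) with the monotonicity of gap-order constraints (Revesz 1993). The lower bounds use the recursion of Savitch (1970) and the prime moduli of Fischer and Rabin (1974). Similar chains of equations occur in lower bounds for block-structured integer programs (Hunkenschröder et al. 2024). Sec. 6 adapts the description of infinite cliques by Bergsträßer et al. (2024).

**Paper structure.** Sec. 2 fixes the setting and Sec. 3 introduces the criterion. Sec. 4 gives the decision procedure and Sec. 5 the lower bounds. Sec. 6 treats infinite runs, Sec. 7 proves maximality, and Sec. 8 concludes. Four technical proofs are in the appendix.

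## 2 Systems and Specifications

**Model.** The domain $D$ is $\mathbb Z$, $\mathbb Q$ or $\mathbb R$. We call the last two *dense*. A *form* $t$ is a linear combination of variables with integer coefficients, and $\|t\|$ is the sum of their absolute values. An *atom* is $t\odot c$ with $c\in\mathbb Z$ and $\odot\in\{=,\ne,\ge,>\}$. A *constraint* is a conjunction of atoms. Numbers are written in binary. Over dense domains, rational constants and initial values are made integral by scaling all variables. The symbol $\rhd$ stands for $\ge$ or $>$.

A DDSA $\mathcal B$ has a finite set $B$ of states, an initial state $b_0$, final states, and transitions $b\xrightarrow{a}b'$. It has a set $V$ of $m\ge1$ variables and an initial assignment $\alpha_0$. Each action $a$ has a guard, which is a constraint over read and write copies $V^r,V^w$ of $V$. The formula $\Delta_a(V^r,V^w)$ conjoins the guard with $v^w=v^r$ for every $v$ whose write copy does not occur in it. A *run* starts in $(b_0,\alpha_0)$ and follows transitions, with consecutive assignments satisfying $\Delta_a$. We identify assignments with tuples in $D^m$.

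**Specification language.** Let $\mathcal C$ be a finite set of constraints over $V$. As in FMW, a property $\psi$ is built from states and members of $\mathcal C$ using $\wedge,\vee,\langle a\rangle,\langle\cdot\rangle,\Diamond,\Box$ and $\mathsf U$, with finite-trace semantics.

**Verification problem.** A *witness* is a run that ends in a final state and satisfies $\psi$. The task is to decide whether one exists.

An *annotated run* $\omega$ is a path $b_0\xrightarrow{a_1}\cdots\xrightarrow{a_n}b_n$ together with sets $C_0,\dots,C_n\subseteq\mathcal C$. We read it as a word whose letter $0$ is $C_0$ and whose letter $i$ is the $i$-th transition paired with $C_i$. Using a copy $V_i$ of $V$ for each instant $i$, put
$$\Gamma_\omega\;=\;(V_0=\alpha_0)\wedge C_0(V_0)\wedge\bigwedge_{i=1}^n\big(\Delta_{a_i}(V_{i-1},V_i)\wedge C_i(V_i)\big).$$
We call $\omega$ *feasible* if $\Gamma_\omega$ is satisfiable. The projection of $\Gamma_\omega$ to $V_n$ is the *history constraint* of $\omega$.

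**Lemma 2.1.** There is an NFA $\mathcal N_\psi$, with states of polynomial size and transitions checkable in polynomial space, that accepts a feasible annotated run iff $\psi$ has a witness.

*Proof.* Read $\psi$ propositionally, with $c$ true at instant $i$ iff $c\in C_i$. Take its standard NFA (De Giacomo and Vardi 2013), and require $b_n$ to be final. A witness annotated with all constraints that it satisfies is accepted. Conversely, any solution of an accepted annotated run is a witness, because $\psi$ has no negation. ∎

## 3 DDSAs with Bounded Arithmetic Lookback

A *gap atom* is $x-y\rhd k$ with $k\ge0$. An *order atom* is a gap atom, an atom $x=y$ or $x\ne y$, or an atom with at most one variable. All other atoms are *arithmetic*.

**Definition 3.1.** The equalities $x=y$ in $\Gamma_\omega$ partition its variables into *classes*. These are the vertices of the *computation graph* $G_\omega$. Two distinct classes are adjacent if they contain variables of a common atom. The edge is *heavy* if some such atom is arithmetic, and *light* otherwise.

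A class is *live* at $i$ if it meets $V_i$. The instants at which it is live form an interval, its *span*. The sets of classes live at $i-1$ or $i$ form a path decomposition of $G_\omega$ with bags of size at most $2m$. Paths in graphs are always simple.

Apart from the marking, $G_\omega$ is the collapsed computation graph of FMW. We form one graph per annotation, so an equality in $\mathcal C$ is collapsed only where it is imposed. We read the two earlier criteria in the same way. Thus $(\mathcal B,\mathcal C)$ has *bounded lookback* if the paths in all $G_\omega$ have bounded length. It is *feedback-free* if every path between two classes that contain instances of the same variable has a class whose span includes the spans of both.

**Definition 3.2.** $(\mathcal B,\mathcal C)$ has *bounded arithmetic lookback* if there is a $K$ such that, for all annotated runs $\omega$, every path in $G_\omega$ has at most $K$ heavy edges.

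In Ex. 1.1, no edge joins classes of different auctions. Within an auction, each heavy edge touches the fee, the limit or the final invoice. Hence $K=6$ suffices, and the following inclusion is strict.

**Theorem 3.3.** Systems over monotonicity or gap-order constraints, feedback-free systems, and systems with bounded lookback have bounded arithmetic lookback. The property is preserved by the sequential and variable-disjoint compositions of FMW.

*Proof.* Monotonicity and gap-order constraints are order atoms, so $K=0$ suffices. The case of bounded lookback is immediate.

For a feedback-free system, let $f(k)$ be the supremum of the number of classes on a path of which at most $k$ are live at any instant. Then $f(0)=0$. Take such a path and a variable $x$. Among its classes containing an instance of $x$, take one that starts first and one that ends last. Some class $Y_x$ on the path has a span including theirs, and hence including the spans of all these classes. Deleting all $Y_x$ leaves at most $m+1$ subpaths, each with at most $k-1$ classes live at any instant. So $f(k)+1\le(m+1)(f(k-1)+1)$, and all paths have fewer than $(m+1)^m$ vertices.

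In a variable-disjoint composition, $G_\omega$ is a disjoint union of graphs of the two parts. In a sequential composition, delete from a path the at most $m$ classes live when control passes to the second part. Each remaining subpath lies in a graph of one part. A common bound $K$ for the parts thus gives the bound $(m+1)K+2m$. ∎

FMW observe that bounded lookback can be checked for a given $K$. The next result needs no given bound. Its proof is in App. A.1.

**Theorem 3.4.** Bounded arithmetic lookback is decidable in PSPACE. If it holds, it holds with $K=|B|\cdot2^{O(m^2)}$.

To exploit the criterion, we peel computation graphs in layers.

**Definition 3.5.** A vertex set $S$ of a marked graph $G$ is a *layer* if no heavy edge joins two vertices of $S$, and each component of $G-S$ has at most one neighbour in $S$. The empty graph has *depth* $0$. A graph has depth at most $d+1$ if it has a layer $S$ such that $G-S$ has depth at most $d$.

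Every single vertex is a layer. Depth does not increase when we pass to a subgraph or make edges light. The depth of a disjoint union is the maximum of the depths.

**Lemma 3.6.** Suppose $G$ has a path decomposition with bags of size at most $w$, and no path with more than $K$ heavy edges. Then $G$ has depth at most $w\,(w\lceil\log_2(K^3+1)\rceil+1)$.

The proof is in App. A.2. Together with Thm. 3.4, it shows that under bounded arithmetic lookback all computation graphs have depth at most
$$d=O\big(m^2(m^2+\log|B|)\big).\tag{1}$$

## 4 Deciding the Existence of Witnesses

Fix $(\mathcal B,\mathcal C)$ with bounded arithmetic lookback, and $d$ as in (1). We first show that history constraints are upward closed in a preorder that does not depend on the run. We then derive a finite automaton for the feasible annotated runs.

**A preorder on assignments.** Let $H_0\ge2$ bound the norms and absolute constants of all atoms, as well as the absolute initial values. Put $H_{i+1}=2H_i^2$. Over $\mathbb Z$, put $M_0=1$ and $M_{i+1}=M_i\cdot H_i!$. Over dense domains, put $M_i=1$.

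**Definition 4.1.** An *$i$-inequality* is an atom $t\rhd c$ with $\|t\|\le H_i$ and $c\ge-H_i$. For tuples $p,p'$ of equal length, $p\preceq_i p'$ means that every $i$-inequality true at $p$ is true at $p'$ and, if $D=\mathbb Z$, that $p\equiv p'\pmod{M_i}$. A set is *$i$-closed* if it is upward closed for $\preceq_i$.

The constant $c$ has no upper bound, which accommodates long chains of gap atoms. Still, only finitely many $i$-inequalities are true at any one point. Note that $\preceq_{i+1}$ implies $\preceq_i$, and that $\preceq_i$ passes to subtuples.

The next lemma handles a whole layer, of any size, at the cost of one level. Its proof is in App. A.3.

**Lemma 4.2.** Let $p\preceq_{i+1}p'$, and let $(s_v)_{v\in S}$ be a finite family in $D$. There is a family $(s'_v)_{v\in S}$ that satisfies every gap atom satisfied by $(s_v)$, and such that $(p,s_v)\preceq_i(p',s'_v)$ for all $v$.

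**Lemma 4.3.** Let $\varphi(\bar x,\bar y)$ be a conjunction of atoms with norms and absolute constants at most $H_0$. Suppose the marked graph that its atoms induce on $\bar y$ has depth at most $i$. Then $\exists\bar y\,\varphi$ defines an $i$-closed set.

*Proof.* We use induction on $i$, for all lengths of $\bar x$. Each atom is a positive Boolean combination of $0$-inequalities, so it is preserved by $\preceq_0$. This settles $i=0$.

For depth at most $i+1$, take a layer $S$ as in Def. 3.5. Let $p\preceq_{i+1}p'$, and take a solution with values $p$ on $\bar x$ and $(s_v)$ on $S$. Choose $(s'_v)$ by Lem. 4.2. There are three kinds of atoms.

- An atom over $\bar x$ and at most one $v\in S$ is preserved by $\preceq_0$.
- An atom with two variables from $S$ is an order atom between these two. It is preserved because all gap atoms are.
- Any other atom meets exactly one component $Y$ of the graph minus $S$. Its remaining variables are among $\bar x$ and the neighbour $v\in S$ of $Y$, if there is one.

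For each $Y$, apply the induction hypothesis to the atoms that meet $Y$, using $(p,s_v)\preceq_i(p',s'_v)$ or $p\preceq_ip'$. This gives new values on $Y$. Together these values form a solution that extends $p'$. ∎

From now on write $H=H_d$ and $M=M_d$, and say *closed* for $d$-closed. Lem. 4.3 has the following consequence.

> (⋆) The projection of the solutions of $\Gamma_\omega$ to the variables of one or several instants is closed.

Indeed, substitute one variable for each class, and let $\bar x$ be the classes live at those instants. Norms do not grow, order atoms remain order atoms, and $\preceq_d$ preserves equalities between coordinates. For the same reason, (⋆) remains true if each disequality in $\Gamma_\omega$ is replaced by one of its two strict inequalities.

Let $\mathcal T$ be the set of forms over $V$ of norm at most $H$, and put $N=mH^{m+1}$.

**Lemma 4.4.** If $t_0\in\mathcal T$ is bounded on a closed set $X\subseteq D^m$, then $|t_0|\le N$ on $X$.

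*Proof.* By symmetry, suppose $p\in X$ and $t_0(p)>N$. Consider the cone in $\mathbb R^m$ defined by $t\ge0$ for all $t\in\mathcal T$ with $t(p)\ge0$. It contains $p$, and it is pointed because $\mathcal T$ contains the coordinates and their negatives. By Cramer's rule, its extreme rays have integer generators with entries bounded by $H^{m-1}$. By Carathéodory's theorem, $p=\sum_j\lambda_jg_j$ for at most $m$ such generators and $\lambda_j\ge0$.

Since $0\le t_0(g_j)\le H^m$, some $j$ has $\lambda_j>H$ and $t_0(g_j)>0$. Let $t\in\mathcal T$ satisfy $t(g_j)<0$. Then $t(p)<0$, so $t\le0$ on the whole cone, and $t(p)\le-\lambda_j<-H$. Hence no $d$-inequality with form $t$ is true at $p$.

It follows that $p\preceq_d p+kMg_j$ for all $k\in\mathbb N$. So $t_0$ is unbounded on $X$. ∎

**The ray automaton.** Lem. 4.4 lets us treat every form as either small or infinite.

**Definition 4.5.** A *ray* is a pair $(p,g)\in D^m\times M\mathbb Z^m$, standing for the sequence $(p+kg)_{k\in\mathbb N}$. A property holds *eventually* on it if it holds for all large $k$. The *type* of the ray consists of

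- the sign of $t(g)$, for each $t\in\mathcal T$;
- $\lfloor t(p)\rfloor$ and $\lceil t(p)\rceil$, for each $t\in\mathcal T$ with $t(g)=0$;
- the residue of $p$ modulo $M$, if $D=\mathbb Z$.

A type is *small* if the numbers in the second item lie in $[-N,N]$. There are finitely many small types.

**Lemma 4.6.** If a ray lies eventually in a closed set $X$, then so does every ray of the same type.

*Proof.* Take a point $q\in X$ on the first ray $(p,g)$, so late that $t(q)<-H$ whenever $t\in\mathcal T$ and $t(g)<0$. Each of the finitely many $d$-inequalities $t\rhd c$ true at $q$ has $t(g)\ge0$. It holds eventually on the second ray: by growth if $t(g)>0$, and by equality of the roundings if $t(g)=0$. The residues agree as well. So $q\preceq_d q'$ for all late points $q'$ of the second ray. ∎

**Definition 4.7.** The *ray automaton* has an initial state and the states $(b,\tau)$, where $b\in B$ and $\tau$ is a small type. All states $(b,\tau)$ are accepting.

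- On letter $C_0$, if $\alpha_0\models C_0$, it moves from the initial state to $b_0$ with the type of $(\alpha_0,0)$.
- On letter $(b\xrightarrow{a}b',C)$, it moves from $(b,\tau)$ to $(b',\tau')$ if there are rays $(p,g)$ and $(p',g')$ of types $\tau$ and $\tau'$ such that $\Delta_a(p+kg,\,p'+kg')\wedge C(p'+kg')$ holds for all large $k$.

**Theorem 4.8.** The ray automaton accepts exactly the feasible annotated runs.

*Proof.* (⟹) We show by induction that, if the automaton reaches $(b,\tau)$ on $\omega$, then every ray of type $\tau$ eventually satisfies the history constraint of $\omega$. By (⋆) and Lem. 4.6, it suffices to find one such ray. Initially, $(\alpha_0,0)$ is one. In a step, the induction hypothesis applies to the ray $(p,g)$ of Def. 4.7, so $(p',g')$ is one.

(⟸) Let $(p_0,\dots,p_n)$ solve $\Gamma_\omega$. Replace each disequality by the strict inequality that this solution satisfies, and call the result $\Gamma'$. Let $P$ be the real polyhedron obtained by making all inequalities of $\Gamma'$ non-strict. Let $\Lambda$ be its recession cone, with integer generators $g^1,\dots,g^r$.

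Put $(g_0,\dots,g_n)=M\sum_l\kappa^lg^l$ for a large integer $\kappa$. Then, for all $j$ and $t\in\mathcal T$, we have $t(g_j)=0$ only if $t(V_j)$ vanishes on $\Lambda$. In that case $t(V_j)$ is bounded on $P$, and so $|t(p_j)|\le N$ by (⋆) and Lem. 4.4. Thus all rays $(p_j,g_j)$ have small types.

Finally, $(p_j+kg_j)_{j\le n}$ solves $\Gamma'$ for every $k\in\mathbb N$, and $g_0=0$. So these types form an accepting computation. ∎

In particular, the main theorem of FMW applies to the new class.

**Corollary 4.9.** Bounded arithmetic lookback implies finite summary, effectively.

*Proof.* Call two history constraints at the same state equivalent if the same continuations are feasible from them. This relation contains logical equivalence, implies equisatisfiability, and is preserved by steps. By Thm. 4.8 it has finitely many classes. To decide it, search for annotated runs with the given history constraints and compare their residual languages. ∎

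The automaton need not be constructed. We use the following fact (Schrijver 1986, Thm. 10.2 and Cor. 17.1b).

> (†) Suppose a finite system of linear inequalities in $r$ unknowns, each of bit size at most $\beta$, has a real (respectively, integer) solution. Then it has a rational (respectively, integer) solution of bit size polynomial in $r$ and $\beta$, regardless of the number of inequalities.

Strict inequalities reduce to non-strict ones, by homogenization over dense domains and by adding $1$ over $\mathbb Z$.

**Theorem 4.10.** Under bounded arithmetic lookback, the existence of a witness is in EXPSPACE over dense domains and in 2EXPSPACE over $\mathbb Z$. For fixed $m$, it is in PSPACE and EXPSPACE, respectively.

*Proof.* Take two rays that justify a transition of the ray automaton. Fix their types, and fix for each atom of the letter the signs that make it eventually true. This gives a linear system for $(p,p')$ and a separate homogeneous one for $(g,g')$. Residues are handled by substituting $u+Mz$ for $p$, where $u$ is the residue, and likewise for $p'$. By (†), the transition is justified by rays of bit size at most some $\beta$ that is polynomial in $m$, $\log N$ and $\log M$.

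The algorithm stores a state of $\mathcal B$, a state of $\mathcal N_\psi$ and one ray. In each step it guesses a letter and two rays of size at most $\beta$. It checks that the first has the type of the stored ray and that the second has a small type, by enumerating $\mathcal T$. It checks that the atoms of the letter hold eventually, advances $\mathcal N_\psi$, and stores the second ray. This is correct by Lem. 2.1 and Thm. 4.8. The space used is polynomial in $\beta$ and the input size, and Savitch's theorem removes the nondeterminism.

We have $2H=(2H_0)^{2^d}$. By (1), $\log H$ is exponential in the input size, and polynomial for fixed $m$. Over dense domains $\log M=0$. Over $\mathbb Z$ we have $\log M\le dH\log H$, which costs one more exponential. ∎

## 5 Lower Bounds

A feedback-free system cannot pass a value along an unbounded chain of constraints. However, its control can read one value digit by digit while writing the digits of another, and this creates no edge between the two.

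**Theorem 5.1.** State reachability in feedback-free DDSAs is EXPSPACE-hard over every domain, and 2EXPSPACE-hard over $\mathbb Z$. Under bounded lookback, with a sufficiently large fixed number of variables, it is PSPACE-hard and EXPSPACE-hard, respectively.

*Proof.* We describe DDSAs as nondeterministic programs, with $\mathcal C=\emptyset$. The command "fresh $x$" is the guard $x^w\ge0$. The command "$x:=y$" is $x^w=y^r$, and "require" imposes an atom on read variables. A command that lists several variables is a single action.

*Scanners.* Let $L=2^k$. A scanner has variables $l_i,r_i$ for $0\le i\le k$ and $c_i,f_i$ for $1\le i\le k$. The procedure Scan(0) pauses, letting the main program act. For $i>0$, Scan($i$) is:

1. fresh $c_i$;
2. $f_i:=0$; $(l_{i-1},r_{i-1}):=(l_i,c_i)$; Scan($i-1$);
3. $f_i:=1$; $(l_{i-1},r_{i-1}):=(c_i,r_i)$; Scan($i-1$);
4. fresh $l_{i-1},r_{i-1},c_i$.

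The two calls share their code, and a test of $f_i$ selects the return point. So a scanner has $O(k)$ states. In a run, Scan($k$) pauses $L$ times. At these pauses $(l_0,r_0)$ takes the values $(z_0,z_1),\dots,(z_{L-1},z_L)$, where $z_0=l_k$, $z_L=r_k$, and the other $z_j$ are arbitrary nonnegative values.

*Registers.* A register has a constant base $\gamma\ge2$, variables $v,y$, and its own scanner. A *reset* is "fresh $v$". An *access* is:

1. fresh $y,l_k,r_k$; require $l_k=0$;
2. run Scan($k$), and at the $j$-th pause require $r_0=\gamma l_0+e_jy$;
3. require $v=r_k+s$; fresh $y,l_k,r_k$.

The main program chooses the digits $e_j\in\{0,\dots,\gamma-1\}$ and the bit $s$. If $q$ is the number with digits $e_1\cdots e_L$, the access asserts that $v=qy+s$ for some $y\ge0$.

A *word register* also requires $y=1$ and uses $s=0$. Between two resets, its accesses are jointly feasible iff they all use the same digits. A *residue register* has $\gamma=2$ and is used over $\mathbb Z$. For $q\ge2$, its access asserts $v\equiv s\pmod q$.

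We use at most four registers, all reset at the start. They can be accessed in lockstep, by advancing each scanner in turn to its next pause. The product of their controls has polynomial size.

*Feedback freedom.* No edge joins classes of different registers. Within a register, each non-isolated class is created by a reset, at the start of an access, or at the start of a call of Scan. Its span is, respectively, the period until the next reset, the access, or the call, cut off at the end of the run. The atom $v=r_k$ only merges $r_k$ into the class of $v$. All this holds for infeasible annotated runs too, since a wrong return point only repeats or omits an inner call.

Any two of these spans are nested or disjoint, and adjacent classes have intersecting spans. So on any path, a class with a maximal span includes the spans of all the others. The system is therefore feedback-free.

*Exponential space.* Fix a nondeterministic Turing machine that uses exponential space. For some $k$ polynomial in the input length, its configurations are words of length $L$ over a fixed alphabet. A fixed finite automaton recognizes pairs of consecutive configurations. An automaton of polynomial size recognizes the initial one.

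The program asserts the initial configuration in one word register. It then repeatedly resets a second word register, accesses both in lockstep with guessed digits, checks that the two words are consecutive configurations, and swaps the roles of the registers. Feasibility forces the word guessed for the old configuration to be the one asserted before. The program enters its target state on seeing an accepting configuration. This proves EXPSPACE-hardness.

*Doubly exponential space.* Over $\mathbb Z$, give the Turing machine two residue registers. It may reset one, or assert $v\equiv s\pmod q$ for the number $q$ written on a designated track of its tape. To simulate this, the program guesses the instruction before a pass. During the pass it verifies the guess and feeds the bits of the track to the residue register.

Such a machine can store a string of $2^{2^{k'}}$ bits, for polynomial $k'$, as the residues of $v$ modulo the first $2^{2^{k'}}$ primes. By Chebyshev's bound these primes have $O(2^{k'})$ bits, so the machine can enumerate them. Any string can be asserted after a reset, by the Chinese remainder theorem. Asserting a different string before the next reset is infeasible.

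The machine can therefore use its residue registers just as the program above uses word registers. In this way it simulates any machine with doubly exponential space.

*Fixed number of variables.* Take $L$ polynomial, and replace Scan by straight-line code: set $l_0:=l_k$; execute $L$ times "fresh $r_0$; pause; $l_0:=r_0$"; require $l_0=r_k$; fresh $l_0,r_0$. A register now has six variables. Each component of a computation graph contains at most one class of $v$, and deleting it leaves components with at most $L+2$ vertices. So lookback is bounded. The two simulations now give PSPACE-hardness and EXPSPACE-hardness. ∎

**Remark 5.2.** FMW state that feedback freedom implies lookback at most $2|V|$. This numerical bound is too small: the classes of $z_0,\dots,z_L$ form a path of length $2^k$ in a feedback-free system with $O(k)$ variables. The qualitative implication is correct, by the proof of Thm. 3.3.

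## 6 Infinite Runs

We now interpret $\psi$ over infinite runs, with the usual LTL semantics, and ignore final states.

**Theorem 6.1.** The bounds of Thms. 4.10 and 5.1 also hold for the existence of an infinite run that satisfies $\psi$.

*Proof.* For hardness, add a self-loop with a trivial guard at the target state.

For the upper bounds, replace $\mathcal N_\psi$ by a Büchi automaton with states of polynomial size (Vardi and Wolper 1994), and form its product with the control of $\mathcal B$. For an accepting product state $q$, let $R_q$ be the set of pairs $(p,p')$ such that some finite run of the product visits $q$ with values $p$ and later with values $p'$. This relation is transitive, and it is closed by (⋆). The required run exists iff some $R_q$ has an infinite chain, that is, a sequence with $(p_k,p_{k+1})\in R_q$ for all $k$.

*The algorithm.* Let $\mathcal B^+$ extend $\mathcal B$ by $m$ variables that, once in a run, receive a copy of the values being read and then keep it. Consider its ray automaton, with parameters computed from $2m$ variables, depth $d+3m$, and $2H$ in place of $H_0$. Its modulus is a multiple of $M$. Thm. 4.8 applies, since the new variables meet at most $2m$ classes.

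Given $g,e,u,h\in\mathbb R^m$, call a $d$-inequality $t(\bar x)+t'(\bar x')\rhd c$ *stable* if
$$\big(t'(g),\ t(g),\ (t+t')(e),\ (t+t')(u)-c,\ t(h),\ t'(h)\big)\ \rhd\ 0$$
in the lexicographic order. A ray in $D^{2m}$ *repeats* if, for some $g,e,u,h$, every $d$-inequality that holds eventually on it is stable. Over $\mathbb Z$ we also require $g,e\in M\mathbb Z^m$, $h=0$, and that $u$ be integral and congruent modulo $M$ to both halves of the ray's base point.

Whether a ray repeats depends only on its type. For a form that grows along the ray, the condition says that the first three entries are lexicographically positive. Each other form contributes finitely many conditions. By (†), the vectors can thus be taken rational, and of size as in Thm. 4.10 if the type is small.

The algorithm guesses $q$, and a joint computation of the product and the ray automaton that copies at $q$ and later ends at $q$. It then guesses and checks vectors showing that the last ray repeats. The new parameters give the same space bounds as before.

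*Soundness.* By the proof of Thm. 4.8, the last ray lies eventually in $R_q$. Take a point $(p,p')\in R_q$ on it so late that all $d$-inequalities true there hold eventually on the ray. These are finitely many, and all are stable. For a large integer $\kappa$, put
$$p_k=u+\kappa e+\kappa^{k+2}g+\kappa^{-k-1}h .$$
In $t(p_k)+t'(p_{k+1})-c$, the six entries above occur with strictly decreasing powers of $\kappa$. So the first nonzero entry determines the sign, uniformly in $k$. Hence $(p,p')\preceq_d(p_k,p_{k+1})$ for all $k$, and $(p_k)$ is an infinite chain.

*Completeness.* Let $(p_k)$ be an infinite chain. By transitivity we may pass to a subsequence on which each $t\in\mathcal T$ is constant or strictly monotone, and on which the residues modulo $M$ are constant if $D=\mathbb Z$. Let $\mathcal T_0$ consist of the forms in $\mathcal T$ that converge.

Write $p_k=u_k+g_k$, with $g_k$ in the common kernel of $\mathcal T_0$ and $u_k$ in a fixed complement. Then $u_k$ converges to some $u$. For a large $k$, put $g=g_k$ and $h=u_k-u$. For $t\notin\mathcal T_0$, the sign of $t(g)$ is the direction in which $t(p_i)$ diverges. For $t\in\mathcal T_0$, we have $t(g)=0$, and $t(p_i)-t(u)$ always has the sign of $t(h)$. Over $\mathbb Z$ the forms in $\mathcal T_0$ are constant. There we take instead $u=p_0$, $h=0$, and a vector $g\in M\mathbb Z^m$ with the same signs.

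Choose $i$ large and then $j$ much larger, so that $(\bar x,\bar x')=(p_i,p_j)$ satisfies:

- (a) $-1\le t(\bar x)-t(\bar x')\le1$ for all $t\in\mathcal T_0$;
- (b) $t(\bar x)+t'(\bar x')<-H$ for all $t,t'\in\mathcal T$ with $(t'(g),t(g))$ lexicographically negative;
- (c) for $t,t'\in\mathcal T_0$ and $c\in\mathbb Z$, the sign of $t(\bar x)+t'(\bar x')-c$ is the lexicographic sign of $((t+t')(u)-c,\,t(h),\,t'(h))$.

Take a run of $\mathcal B^+$ showing that $(p_i,p_j)\in R_q$, and add (a) and (b) as atoms at its last instant. Their norms are at most $2H$. The depth is at most $d+3m$, as one sees by first deleting the classes of the new variables and those live at the end. The proof of Thm. 4.8 (⟸) therefore gives a computation ending in the type of a ray $((p_i,p_j),(e,e'))$, all of whose points satisfy (a) and (b).

This ray repeats. Let $t(\bar x)+t'(\bar x')\rhd c$ be a $d$-inequality that holds eventually on it. By (b), $(t'(g),t(g))$ is not negative, and if it is positive we are done. Otherwise $t,t'\in\mathcal T_0$. Then (a) gives $t'(e')=t'(e)$, so $(t+t')(e)=t(e)+t'(e')\ge0$. If this number is positive we are again done. If it is zero, the inequality holds at $(p_i,p_j)$, and it is stable by (c). ∎

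## 7 Maximality

Let $\mathcal G$ be a class of finite marked graphs that is closed under isomorphism and subgraphs. Call $(\mathcal B,\mathcal C)$ a *$\mathcal G$-system* if all its computation graphs belong to $\mathcal G$. Using only order atoms is a condition of this kind, as is having lookback or arithmetic lookback at most $K$.

**Theorem 7.1.** Over each domain, the existence of a witness is decidable for $\mathcal G$-systems iff all $\mathcal G$-systems have bounded arithmetic lookback. Otherwise, state reachability is undecidable even for $\mathcal G$-systems with two variables.

We need a pumping lemma, proved in App. A.4.

**Lemma 7.2.** If $(\mathcal B,\mathcal C)$ does not have bounded arithmetic lookback, there is a periodically marked two-way infinite path with a heavy edge, all of whose finite subpaths occur in computation graphs of $(\mathcal B,\mathcal C)$.

*Proof of Thm. 7.1.* One direction is Thm. 4.10. For the other, Lem. 7.2 gives a path $Z$ whose finite subgraphs all lie in $\mathcal G$. Choose a period of $Z$, of length $n$, with a positive even number of heavy edges.

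We simulate a two-counter machine with variables $x_1,x_2$ that hold twice the counter values. Each instruction becomes $n$ consecutive actions. For both $i$, the $j$-th action has the guard

- $x_i^w\ge x_i^r\wedge x_i^r\ge x_i^w$, if the $j$-th edge of the period is light;
- $x_i^w-x_i^r=\pm1$, if it is heavy.

The signs are chosen to sum to $2$, $0$ or $-2$, as the instruction demands. Tests for zero and for positivity are atoms with one variable, and create no edges.

Every computation graph is a disjoint union of two subpaths of $Z$. By periodicity it is a subgraph of $Z$, so it lies in $\mathcal G$. The halting problem thus reduces to reachability in $\mathcal G$-systems. ∎

## 8 Conclusion

Among subgraph-closed conditions on computation graphs, bounded arithmetic lookback is exactly what makes linear-time verification decidable. Its worst-case complexity is the same as that of feedback freedom. It does not capture every system with a finite summary, since that property is undecidable and depends on the actual coefficients.

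**Future work.** Our upper bounds concern linear arithmetic without a database. We leave open whether the criterion extends to read-only databases or to polynomial constraints over the reals. The procedure has not been implemented.

## A Proofs

### A.1 Deciding the Criterion

*Proof of Thm. 3.4.* We build a weighted NFA $\mathcal P$ that reads $\omega$ and selects a path of $G_\omega$.

At instant $i$, it stores $b_i$ and two partitions of $V_i$. The *past* partition is induced by the equalities in letters $0,\dots,i$, and is computed forwards. The *future* partition is induced by the equalities in the later letters. It is guessed, and the guess can be checked: it is determined by the next letter and the next future partition, and it is discrete at the end. The past partition at $i-1$, letter $i$, and the future partition at $i$ together determine how $V_{i-1}\cup V_i$ splits into classes of $G_\omega$.

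On each letter, $\mathcal P$ selects some pairs of distinct classes that occur in a common atom of that letter. The weight of the transition is the number of selected pairs that occur in an arithmetic atom of the letter.

The automaton stores the degree of each live class in the selection, which live classes are connected by the selection, and how many classes have ended with degree one. It rejects on a degree above two or on a cycle, where a pair selected twice counts as a cycle. It accepts if at most two classes have degree one in total. The selected edges then form one path or are empty.

Hence the supremum of the weights of accepting computations equals the supremum of the numbers of heavy edges on paths. The automaton has $s=|B|\cdot2^{O(m^2)}$ states, and each transition has weight below $2m$.

If a cycle of positive weight lies on an accepting computation, the supremum is infinite. Otherwise, deleting cycles shows that it is at most $2ms$. Such a cycle can be guessed in polynomial space. ∎

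### A.2 The Depth of Computation Graphs

We use the following standard fact twice: a finite family of intervals without $r+1$ pairwise disjoint members is met by some set of at most $r$ points.

*Proof of Lem. 3.6.* Put $\ell=\lceil\log_2(K^3+1)\rceil$ and use induction on $w$. The case $w=0$ is trivial. We may assume that $G$ is connected and has no empty bag. Let $P$ be a path from the first bag to the last. It meets every bag, so $G-V(P)$ has depth at most $(w-1)(w\ell+1)$ by induction.

An *ear* is a path with two distinct ends on $P$ and no inner vertex on $P$. Edges of $P$ count as ears. An ear is *heavy* if it contains a heavy edge.

*Step 1: there are no $K^3+1$ vertex-disjoint heavy ears.* Suppose there are, and consider the intervals of $P$ between their ends. If $K+1$ of these are disjoint, reroute $P$ through the corresponding ears.

Otherwise $K^2+1$ of the intervals share a point, so their left ends all precede their right ends. By the Erdős–Szekeres theorem, $K+1$ of these ears, ordered by left end, have monotone right ends. Traverse them in this order and in alternating directions. Consecutive ears are joined along $P$, alternately between right ends and between left ends. These joining segments are disjoint.

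In both cases we obtain a path with $K+1$ heavy edges, a contradiction.

*Step 2: removing the heavy ears.* The bags met by an ear form an interval, and ears with disjoint intervals are disjoint. So some set of at most $K^3<2^\ell$ bags meets all heavy ears. Let $U$ be their union.

Delete the vertices of the middle chosen bag one at a time. What remains is the disjoint union of a left and a right graph, each with fewer than $2^{\ell-1}$ chosen bags. Repeating this gives
$$\operatorname{depth}(G)\le w\ell+\operatorname{depth}(G-U).$$

*Step 3: one layer contains the rest of $P$.* Add to $G-U$ a vertex $z$ adjacent to all of $V(P)\setminus U$. Let $S$ consist of the vertices other than $z$ in the blocks that contain $z$. Then $S\supseteq V(P)\setminus U$.

Consider a path of $G-U$ with distinct ends in $S$. Since $z$ separates the blocks that contain it, both ends lie in one of these blocks. The whole path then lies in that block. So no component of $G-U-S$ has two neighbours in $S$.

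Moreover, an edge inside $S$ lies in a 2-connected block with $z$, and hence on a cycle through $z$. It therefore lies on an ear that avoids $U$, and so it is light.

Thus $S$ is a layer of $G-U$. Since $G-U-S$ is a subgraph of $G-V(P)$, the depth of $G$ is at most $w\ell+1+(w-1)(w\ell+1)$. ∎

### A.3 Eliminating One Layer

*Proof of Lem. 4.2.* In this proof $H$ stands for $H_i$. We use the following observation. Let $\alpha v+t\rhd c$ and $-\beta v+t'\rhd c'$ be $i$-inequalities, where $\alpha,\beta>0$ and $v$ does not occur in $t,t'$. Eliminating $v$ gives
$$\beta t+\alpha t'\ \rhd\ \beta c+\alpha c'.\tag{2}$$
This is an $(i+1)$-inequality, because its norm is at most $2H^2$ and its constant is at least $-2H^2$.

*Dense domains.* Regard the elements of $S$ as variables. Let $\Theta(\bar x,S)$ be the finite conjunction of all gap atoms true of $(s_v)$ and, for each $v$, all $i$-inequalities over $(\bar x,v)$ true at $(p,s_v)$. Eliminate the variables of $S$ by the Fourier–Motzkin method. Three combinations occur.

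- Two gap atoms give a gap atom or a true atom without variables.
- An $i$-inequality $\alpha v+t(\bar x)\rhd c$ and a gap atom between $v$ and $v'$ with gap $k$ give $\alpha v'+t(\bar x)\rhd c+|\alpha|k$. This is again an $i$-inequality with one variable from $S$.
- Two $i$-inequalities give (2). This is over $\bar x$ alone and takes no further part in the elimination.

So $\exists S\,\Theta$ is equivalent to a conjunction of $(i+1)$-inequalities. It holds at $p$, and hence at $p'$.

*Integers.* Let $\delta=p'-p$. If $\|t\|\le H_{i+1}$ and $t(p)\ge-H_{i+1}$, then $t\ge t(p)$ is an $(i+1)$-inequality, and therefore
$$t(\delta)\ge0.\tag{3}$$

Call a pair $(\alpha,t)$ with $|\alpha|+\|t\|\le H$ *active* at $s\in\mathbb Z$ if $\alpha s+t(p)\ge-H$. Choose a multiple $e_0$ of $M_i$ with $e_0\le-|t(\delta)|$ for all $\|t\|\le H$. Define
$$e(s)=\max\Big(\{e_0\}\cup\{-t(\delta)/\alpha:\ \alpha>0,\ (\alpha,t)\text{ active at }s\}\Big),$$
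and put $s'_v=s_v+e(s_v)$.

Pairs with $\alpha>0$ stay active as $s$ grows. So $e$ is nondecreasing, and all gap atoms are preserved. The values of $e$ are multiples of $M_i$, because $M_i\cdot H!$ divides $\delta$.

It remains to show that $\alpha e(s)+t(\delta)\ge0$ for every pair $(\alpha,t)$ active at $s$. For $\alpha>0$ this holds by the definition of $e$, and for $\alpha=0$ by (3).

For an active pair $(-\beta,t')$ with $\beta>0$, we need $e(s)\le t'(\delta)/\beta$. This is clear if $e(s)=e_0$. Otherwise $e(s)=-t(\delta)/\alpha$ for an active pair $(\alpha,t)$ with $\alpha>0$. By (2), $(\beta t+\alpha t')(p)\ge-2H^2$. By (3), $(\beta t+\alpha t')(\delta)\ge0$, which is the required inequality. ∎

### A.4 Periodic Paths

*Proof of Lem. 7.2.* By App. A.1, the automaton $\mathcal P$ has a cycle $\kappa$ of positive weight and accepting computations $\lambda\kappa^n\mu$ for all $n$. Repeat $\kappa$ infinitely in both directions, identifying classes at consecutive instants as the automaton does. This gives an infinite marked graph, on which the shift by one copy of $\kappa$ is an automorphism.

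Let $E$ be its set of selected edges. Then $E$ has no cycle and no degree above two, since a violation would be visible in some $\lambda\kappa^n\mu$.

At most $2m$ classes have infinite span, so a power of the shift fixes each of them. Such a class cannot meet $E$, as it would have infinite degree. Hence all classes that meet $E$ have finite span. Any finite set of them occurs in the graph of $\lambda\kappa^n\mu$ for large $n$, with the same selected edges and marks.

None of these classes has degree one, since its shifts would give a selected path with more than two ends. So $E$ is a disjoint union of two-way infinite paths.

Each of these paths has a live class at all sufficiently late instants or at all sufficiently early ones. There are therefore at most $2m$ of them. One of them, $Z$, has a heavy edge, and some power of the shift maps $Z$ to itself. This map has no finite orbit on $Z$, so it is a nontrivial translation. Hence the marking of $Z$ is periodic. ∎
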